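# A universal current-bias relation for superfluids linked by a strongly correlated channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonantly interacting Fermi gases joined by a quantum point contact carry a non-linear current. It is well fitted by multiple Andreev reflections, although that theory has no interactions in the contact. Here we bound from both sides the current through a ballistic channel with arbitrary interactions, attached by free leads to two BCS reservoirs with gap $\Delta$. For long leads and gradual interfaces, the bounds coincide at zero temperature and give the exact characteristic $I=(2N/h)(\Delta\mu+2\Delta)$ for $N$ modes. For abrupt interfaces, they confine the current to within 6% of the non-interacting curve at every bias. The upper bound also holds with arbitrary backscattering. At finite temperature, the conductance of a ballistic channel exceeds the Landauer value by a factor of at least $(1+e^{\Delta/k_BT})/2$.

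---

Few transport coefficients of a strongly correlated system are known exactly. One is the conductance of a clean wire between normal leads, which does not depend on the interactions in the wire [1] because right- and left-moving particles are separately conserved [2]. Between superfluids the problem is harder. The current is carried by multiple Andreev reflections [3–5], in which a particle gains energy over many passages through the channel, so that at low bias even weak collisions can reshape the distribution. Nevertheless, Husmann *et al.* [6] found that the current between two unitary Fermi gases follows the theory of a non-interacting, almost fully transparent point contact. They left open the effects of channel length and of one-dimensional correlations.

The theory has since been extended to low carrier density [7], particle loss [8], and heat and entropy transport [9,10], with a non-interacting contact in each case. For interacting wires there are non-perturbative results on the supercurrent at zero bias [11,12]. At finite bias, interactions have been treated by expanding in the tunnelling [13] or in the interaction [14], or by kinetic equations [15]. We know of no non-perturbative result for the dissipative current of an interacting ballistic channel. We obtain one by applying the conservation argument of Ref. [2] to the spectral flow of a biased junction [16], together with energy balance and the Pauli principle.

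We consider two identical terminals with $N$ modes each, at temperature $T$ (we set $k_B=1$) and bias $V\equiv\Delta\mu>0$. Each terminal starts with a free lead of length $\ell$ and Fermi velocity $v$. Beyond the lead, the pair potential rises monotonically to $\Delta$. As in the model of Ref. [6], the terminals are described by wide-band mean-field theory. The contact between them is *any* finite many-body system that conserves energy and particle number. We call it ballistic if it also conserves the number of right-movers. Examples are Luttinger liquids, spin-gapped Luther–Emery liquids, and channels with arbitrarily fast inelastic forward scattering. We express the DC current $I$ as an energy, $J=hI/2N$.

Our first result is that every steady state of a ballistic channel obeys

$$
V+2\Delta-\frac{2e_T}{V}\;\le\;J\;\le\;V+2B+2J_\ell . \tag{1}
$$

Here $f$ is the Fermi function and $e_T=2\int_\Delta^\infty Ef\,dE\le 2T(\Delta+T)e^{-\Delta/T}$. The scale $J_\ell=\pi\hbar v/\ell$ corresponds to the critical current $Nv/\ell$ of a long junction [17]. The constant $B$ depends only on the interface. It equals $4\Delta/3$ for an abrupt step and tends to $\Delta$ for a gradual rise. No property of the channel appears. At $T=0$, in the limit of long leads and gradual interfaces, the bounds meet:

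$$
I=\frac{2N}{h}\,(\Delta\mu+2\Delta). \tag{2}
$$

This characteristic holds at every positive bias, for any strength of the interactions and any length of the channel. Thermal corrections are small in the superfluid regime. For $T=0.1\Delta$ and $V\ge0.01\Delta$, the thermal term in Eq. (1) is at most 0.1% of $2\Delta$.

The mechanism is simple. The bias creates an excess of right-movers over left-movers at the rate $4NV/h$. Neither the channel nor the condensates can remove this excess, so it must leave as quasiparticles, each costing at least $\Delta$. The available power is $IV$, which forces $I\ge4N\Delta/h$ at $T=0$. Conversely, the current in excess of the Landauer value is returned by Andreev reflection, and the Pauli principle limits how many particles can arrive within the Andreev window.

The model of Ref. [6] corresponds to abrupt interfaces. Their Andreev probability is $A_0(E)=1$ for $|E|\le\Delta$ and $A_0=e^{-2\theta}$ for $|E|=\Delta\cosh\theta$ [3]. For $w>\Delta$ we define

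$$
P(w)=\int_0^w(1-A_0)\,dE,\qquad Q(w)=\int_0^wE(1-A_0)\,dE,\qquad X(w)=2w-P(w).
$$

Two curves $J_\pm(V)$ are given parametrically by

$$
(V,J_-)=(P,\;2Q/P),\qquad (V,J_+)=(2Q/X,\;X). \tag{3}
$$

Every ballistic channel with abrupt interfaces satisfies

$$
J_--2J_\ell-\epsilon_T\;\le\;J\;\le\;J_++2J_\ell+\epsilon_T, \tag{4}
$$

where $\epsilon_T=8Te^{-\Delta/T}[1+(4\Delta+2T)/V]$. Both curves tend to $2\Delta$ at low bias and to $V+8\Delta/3$ at high bias. In between,

$$
J_+(V)<1.06\,J_-(V)\qquad\text{for all }V>0. \tag{5}
$$

The DC current of a non-interacting ballistic junction does not depend on its length [4]. The fully transparent curve of Refs. [4–6] therefore lies between $J_-$ and $J_+$ at $T=0$. For long leads and $T=0$, interactions change that curve by less than 6%, and they leave the low-bias plateau $4N\Delta/h$ and the excess current $16N\Delta/3h$ unchanged. Within this model, agreement with the non-interacting theory does not require that the channel be weakly correlated.

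Backscattering cannot lift the current above this band: the upper bound in Eq. (4) holds for every contact and every monotonic interface. The lower bound degrades continuously. If right-movers are converted into left-movers at a net rate $I_b$, and $V'=V-hI_b/2N\ge0$, then

$$
JV\ge2\Delta V'+V'^2-2e_T. \tag{6}
$$

We next consider higher temperatures, where Eq. (1) gives no useful lower bound at small bias. There the second law takes over. For every ballistic channel, every $\ell>0$ and every $T>0$,

$$
J\ge\frac V2+\frac{2T}{V}\int_0^V\operatorname{arsinh}\!\left(e^{\Delta/T}\sinh\frac{x}{2T}\right)dx. \tag{7}
$$

The right side tends to $V+2\Delta$ as $T\to0$ and equals $V$ for $\Delta=0$. It implies that the linear conductance, when finite, satisfies

$$
G\ge\frac{2N}{h}\,\frac{1+e^{\Delta/T}}{2}. \tag{8}
$$

Collisions may thus round off the step at zero bias, but they cannot restore the Landauer resistance while the terminals are gapped. A gap of $T\ln19\approx2.9\,T$ already forces a tenfold enhancement. This is the order observed at high temperature in Ref. [6], although we do not determine whether such a gap survives in that experiment.

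These results remove the mean-field approximation from the channel, but not from the reservoirs. The unitary gas has a gap comparable to its chemical potential and supports sound waves, and the wide-band description includes neither feature. The upper bounds and the lower bound in Eq. (4) also need free leads longer than $\hbar v/\Delta$ to be sharp, which the experiment of Ref. [6] does not have. The lower bound in Eq. (1) and Eqs. (6)–(8) hold for leads of any length. Tuning the interactions locally in a channel, at fixed reservoir gap, would test Eq. (2) directly.

## Materials and Methods

### Theoretical model

Each terminal is a half-line $y>0$, with the contact at $y=0$. In each mode, $b_\sigma$ moves away from the contact and $c_\sigma$ moves towards it. Energies in terminal $j=L,R$ are measured from $\mu_j$. The Hamiltonian per mode is

$$
\int_0^\infty\! dy\,\Big[-i\hbar v\sum_\sigma\big(b_\sigma^\dagger\partial_yb_\sigma-c_\sigma^\dagger\partial_yc_\sigma\big)+\Delta(y)\big(b_\uparrow^\dagger c_\downarrow^\dagger-b_\downarrow^\dagger c_\uparrow^\dagger+\text{h.c.}\big)\Big].
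$$

The profile $\Delta(y)$ vanishes for $y<\ell$, is non-decreasing, and equals $\Delta$ beyond a finite distance.

As usual, the quasiparticles arriving from infinity are in a Gibbs state, initially uncorrelated with everything else. By a steady state we mean that time averages converge, and that the energy, entropy and numbers of right- and left-movers in any bounded region stay bounded. We assume that such a state exists. It need not be unique or Gaussian.

The pairs $(b_\uparrow,c_\downarrow^\dagger)$ and $(b_\downarrow,-c_\uparrow^\dagger)$ both obey the linear equation with Hamiltonian $-i\hbar v\sigma_z\partial_y+\Delta(y)\sigma_x$. Denote such a pair at $y=0$ by $(b,\tilde c)$, normalised to unit flux. Let $\xi$ and $\eta$ be the incoming and outgoing quasiparticle fields at infinity. For $|E|>\Delta$, whatever the contact does,

$$
\begin{pmatrix}\tilde c\\ \eta\end{pmatrix}=\begin{pmatrix}a&a_1\\a_2&a_3\end{pmatrix}\begin{pmatrix}b\\ \xi\end{pmatrix}, \tag{S1}
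$$

with a unitary matrix depending on $E$. For $|E|<\Delta$ one has $\tilde c=ab$ with $|a|=1$. The Andreev probability $A=|a|^2$ is even in $E$.

For any field $Y$, we define the spectra $n_Y$ and $\rho_Y$ by averaging over the time $t_0$:

$$
\overline{\langle Y^\dagger(t_0)Y(t_0+t)\rangle}=\int\frac{dE}{h}\,n_Ye^{-iEt/\hbar},\qquad
\overline{\langle\{Y^\dagger(t_0),Y(t_0+t)\}\rangle}=\int\frac{dE}{h}\,\rho_Ye^{-iEt/\hbar}.
$$

They are measures with $0\le n_Y\le\rho_Y$. The asymptotic fields are free, so $\rho_\xi=\rho_\eta=1$ and $n_\xi=f$. In general $\rho_b\ne1$, because particles return to the contact.

Integrals run over $E$ and are defined by point splitting. That is, we insert $\chi(E/\Lambda)$ and let $\Lambda\to\infty$. Here $\chi$ is even and rapidly decaying, $0\le\chi\le\chi(0)=1$, and its Fourier transform has compact support.

### Balance equations

The Gibbs state of $\xi$ gives $(1-f)\langle\xi^\dagger(E)Y\rangle=f\langle Y\xi^\dagger(E)\rangle$ for every fermionic operator $Y$. All terms containing $\xi$ therefore cancel when Eq. (S1) is inserted in

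$$
n_\eta-f\rho_\eta=(1-f)\langle\eta^\dagger\eta\rangle-f\langle\eta\eta^\dagger\rangle.
$$

This is the cancellation behind the Meir–Wingreen formula [18]. Write $\rho=\rho_b$ and $D=n_b-f\rho$. Using also the unitarity of Eq. (S1), we find

$$
n_b-n_{\tilde c}=n_\eta-f=(1-A)D,\qquad -f\rho\le D\le(1-f)\rho. \tag{S2}
$$

Inside the gap we set $n_\eta=f$. The triangle inequality for $a_2b=\eta-a_3\xi$ also gives $(1-A)\rho\le4$.

Let $j_b=\int(n_b-f)$ and $j_c=-\int(n_{\tilde c}-f)$, averaged over modes and spins. Up to the factor $2N/h$, these are the particle fluxes relative to a Fermi sea at $\mu_j$. The conservation laws read as follows.

- Particle number: $J=j_b^R-j_c^R=j_c^L-j_b^L$.
- Energy: the fluxes of $H-\mu_jN$ into the two terminals, each equal to $(2N/h)\int E(n_b-n_{\tilde c})$, add up to $IV$.
- Right- and left-movers, for a ballistic contact: $\mu_L+j_c^L=\mu_R+j_b^R$ and $\mu_R+j_c^R=\mu_L+j_b^L$.

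We now exchange particles and holes in the left terminal. This reverses its particle fluxes and preserves its energy flux and Eq. (S2). We then average all spectra over both terminals, modes and spins. With

$$
p=j_b+j_c=\int(n_\eta-f),\qquad q=\int E(n_\eta-f),
$$

the three laws become

$$
J=2j_b-p=\int(1+A)D+2\int f(\rho-1),\qquad q=\frac{JV}2,\qquad p=V. \tag{S3}
$$

Only the last relation uses ballistic transport. With backscattering it becomes $p=V'$.

### Pauli principle in the leads

Take $0<t-t'<\tau\equiv2\ell/v$, and let $t_0$ be the midpoint. At time $t_0$, the field $b(t')$ is an outgoing field inside the lead. The field $b(t)$ is determined by the contact variables at $t_0$ and by the fields $c$ then within a distance $v(t-t_0)<\ell$ of the contact. All of these anticommute with the outgoing fields at equal times. Hence

$$
\{b(t),b^\dagger(t')\}=\delta(t-t')\qquad\text{for }|t-t'|<\tau.
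$$

It follows that $\int g(\rho-1)=0$ for every test function $g$ whose Fourier transform is supported in $|t|<\tau$.

We use Beurling's theorem [19]: there is an entire function of exponential type $2\pi$ that majorises $\operatorname{sgn}x$ on the real line and differs from it by a function of integral 1. Reflection gives a minorant with the same error.

After rescaling, a unit step has a majorant and a minorant with Fourier support in $|t|\le\tau'$ and integrated error $\pi\hbar/\tau'$. By superposing steps, any function $W$ of total variation $\operatorname{Var}W$ has such a majorant $W_+$, with error $(\pi\hbar/\tau')\operatorname{Var}W$. For $\tau'<\tau$ and large $\Lambda$, positivity of $\rho$ gives

$$
\int\chi W(\rho-1)\le\int\chi W_+\rho-\int\chi W=\int\chi(W_+-W).
$$

Letting $\Lambda\to\infty$ and then $\tau'\to\tau$, we obtain

$$
\int W(\rho-1)\le\tfrac12J_\ell\operatorname{Var}W. \tag{S4}
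$$

### Andreev probability

For $E>\Delta$, let $a(y)$ be the ratio of the hole and particle components of the outgoing solution. It obeys $i\hbar va'=2Ea-\Delta(y)(1+a^2)$. We pass to the local basis, as in Ref. [20], by setting

$$
\tanh\varphi=\frac{\Delta(y)}E,\qquad a_0=\tanh\frac\varphi2,\qquad \zeta=\frac{a-a_0}{1-a_0a}.
$$

With $k=\sqrt{E^2-\Delta(y)^2}/\hbar v$, this gives

$$
\zeta'=-2ik\zeta-\tfrac12\varphi'(1-\zeta^2),\qquad\zeta(\infty)=0,\qquad|\zeta(0)|^2=A.
$$

Thus $|(\operatorname{artanh}|\zeta|)'|\le\varphi'/2$, and integration yields $A\le\tanh^2[\varphi(\infty)/2]=A_0$.

Define $\bar A(E)=\sup_{E'\ge|E|}A(E')$ and $B=\int_0^\infty\bar A$. Then $\Delta\le B\le\int_0^\infty A_0=4\Delta/3$.

For a smooth ramp of fixed shape and length $d$, the function $\alpha=\zeta e^{2i\int k}$ obeys

$$
\alpha'=-\tfrac12\varphi'\big(e^{2i\int k}-\alpha^2e^{-2i\int k}\big).
$$

One integration by parts gives $|\alpha(0)|=O(1/d)$, uniformly for $E\ge E_0>\Delta$. Dominated convergence then shows that $B\to\Delta$ as $d\to\infty$.

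### Bounds for a general interface

For $w\ge\Delta$, the integral $\int_{|E|>\Delta}(E-w)(n_\eta-f)$ is minimised over $0\le n_\eta\le1$ by filling all states below $w$. Hence

$$
q-wp\ge-\tfrac12(w-\Delta)^2-e_T.
$$

Taking $w=\Delta+p$ and $q=JV/2$ gives Eq. (6). For $p=V$, this is the lower bound in Eq. (1).

For the upper bound, Eqs. (S2) and (S3) give

$$
J-p=2\int AD+2\int f(\rho-1)\le2\int\bar A(1-f)+2\int W(\rho-1),
$$

where $W=1-(1-\bar A)(1-f)$. The first term equals $2B$, since $\bar A$ is even and $f(E)+f(-E)=1$.

For $E\ge-\Delta$, the function $W$ decreases from 1 to 0. For $E\le-\Delta$, $1-W$ is a product of two monotonic factors with values in $[0,1]$ and $[0,f(\Delta)]$. Thus $\operatorname{Var}W\le1+2f(\Delta)\le2$. Equation (S4) with $p=V$ completes the proof of Eq. (1).

### Bounds for an abrupt interface

Let $f_0$ be the Fermi function at $T=0$, and put $D_0=n_b-f_0\rho$. Then $0\le D_0\le\rho$ for $E>0$ and $D_0\le0$ for $E<0$. With $r=(f_0-f)(1-A)\rho$, Eqs. (S2) and (S3) become

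$$
p=\int[(1-A)D_0+r],\qquad q=\int E[(1-A)D_0+r],
$$

$$
J=\int[(1+A)D_0-r]+2\int f_0(\rho-1).
$$

The bound $(1-A)\rho\le4$ implies $|\int r|\le4Te^{-\Delta/T}$ and $\int Er\ge-4e_T$.

**Lower bound.** Take $A=A_0$ and choose $w$ with $P(w)=V$, so that $w\le V+4\Delta/3$. Let $W=(w-E)(1-A_0)$ on $[0,w]$ and $W=0$ elsewhere. Since $1-A_0$ is non-decreasing on this interval, integration by parts gives $\operatorname{Var}W\le2P$. By the signs of $D_0$ and Eq. (S4),

$$
\int(E-w)(1-A_0)D_0\ge-\int W\rho\ge Q-wP-J_\ell P.
$$

Adding the terms in $r$ and using $p=P=V$, we obtain

$$
\tfrac12JV\ge Q-J_\ell V-4e_T-4wTe^{-\Delta/T}.
$$

This implies the lower bound in Eq. (4).

**Upper bound.** Here the contact is arbitrary and $A\le A_0$. Choose $w$ with $2Q/X=V$. Set

$$
\lambda=\sqrt{w^2-\Delta^2},\qquad\psi=\lambda(1+A)-E(1-A).
$$

For $E<0$ we have $\psi D_0\le0$. For $E>0$, $\psi$ is at most its value $\psi_0$ for $A=A_0$. This value equals $2\lambda$ below the gap and $(1+A_0)(\lambda-\sqrt{E^2-\Delta^2})$ above it, so it decreases to zero at $E=w$ and is negative beyond.

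Let $W=2\lambda$ for $E<0$ and $W=\max(\psi_0,0)$ for $E\ge0$. Then $\operatorname{Var}W=2\lambda$, and

$$
\begin{aligned}
\lambda J-q&\le\int_0^w\psi_0+\int W(\rho-1)-\int(\lambda+E)r\\
&\le\lambda X-Q+\lambda J_\ell+4\lambda Te^{-\Delta/T}+4e_T.
\end{aligned}
$$

Inserting $q=JV/2$ and $Q=XV/2$ gives

$$
(\lambda-V/2)(J-X)\le\lambda J_\ell+4\lambda Te^{-\Delta/T}+4e_T.
$$

Since $2Q\le\lambda^2$ and $X\ge\lambda$, we have $V\le\lambda$. Dividing by $\lambda-V/2\ge\lambda/2\ge V/2$ gives the upper bound in Eq. (4).

### Width of the band

Set $\Delta=1$, $w=\cosh\theta$, $\lambda=\sinh\theta$ and $z=e^{-\theta}$. Integration gives

$$
P=\frac{(1-z)^3(3+z)}{6z},\qquad2Q=\lambda^2-\frac\theta2+\frac{1-z^4}{8}.
$$

The limits of $J_\pm$ quoted in the main text follow from $\theta\to0$ and $\theta\to\infty$.

Since $dQ/dX=\lambda$ increases with $w$, $Q$ is a convex function of $X$. Its tangent at the point where $P=V$ gives $J_+V\ge2Q+2\lambda(J_+-X)$. At that point $2Q=J_-V$, so

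$$
\frac{J_+}{J_-}-1\le\frac{M}{2Q(1-g)},\qquad M=XP-2Q,\qquad g=\frac{P}{2\lambda}=\frac{(1-z)^2(3+z)}{6(1+z)}\le\frac12.
$$

It suffices to show that $F=2\kappa Q(1-g)-M\ge0$ for $\kappa=2(3-2\sqrt2)^2<0.059$. At $\theta=0$ we have $F=0$. With primes denoting $d/d\theta$,

$$
Q'=w\lambda(1-z^2),\qquad M'=2z^2\lambda P,\qquad g'=\frac{z(1-z)(4+3z+z^2)}{3(1+z)^2}\ge0.
$$

Monotonicity of $1-A_0$ gives $Q\le(1-z^2)\lambda^2/2=Q'\lambda/2w$. Substituting these expressions, we find

$$
\begin{aligned}
3(1+z)(1+z^2)\frac{F'}{Q'}&\ge\kappa\,(3+7z+7z^2+11z^3-2z^4-2z^5)-2z^2(1-z)^2(3+z)\\
&\ge(3+z)\left[\kappa(1+z)^2-2z^2(1-z)^2\right].
\end{aligned}
$$

The bracket is non-negative because $z(1-z)/(1+z)\le3-2\sqrt2$ on $[0,1]$. This proves Eq. (5).

### Entropy balance

Let $s(n)=-n\ln n-(1-n)\ln(1-n)$. The incoming quasiparticles bring an entropy flux $(4N/h)\int s(f)$. By subadditivity and concavity, the outgoing ones carry at most $(4N/h)\int s(n_\eta)$, whatever their correlations [21]. The evolution is unitary and the stored entropy is bounded, so

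$$
\int[s(n_\eta)-s(f)]\ge0.
$$

For any real $u$, the Gibbs inequality reads

$$
(E-u)n\ge Ts(n)-T\ln\big(1+e^{(u-E)/T}\big),
$$

with equality for $u=0$ and $n=f$. Subtracting this equality and integrating over $|E|>\Delta$ gives $q\ge up-\Omega(u)$, where

$$
\Omega(u)=\int_{|E|>\Delta}\left[T\ln\frac{1+e^{(u-E)/T}}{1+e^{-E/T}}-uf\right],\qquad
\Omega'(u)=T\ln\frac{1+e^{(u-\Delta)/T}}{1+e^{-(u+\Delta)/T}}.
$$

The function $\Omega$ is convex, with $\Omega(0)=\Omega'(0)=0$. The equation $\Omega'(u)=x$ has the solution

$$
u(x)=\frac x2+T\operatorname{arsinh}\!\left(e^{\Delta/T}\sinh\frac{x}{2T}\right).
$$

Maximising $uV-\Omega(u)$ over $u$ therefore gives $JV/2\ge\int_0^Vu(x)\,dx$, which is Eq. (7). Its first order in $V$ is Eq. (8).
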